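\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ec}{E_\mathrm{c}}
\newcommand{\Teff}{T_\mathrm{eff}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Dissipative preparation of anomalous Floquet topological insulators:\\ band selection and effective temperature at arbitrary driving frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose condensate confined to an array of tubes has been proposed as a bath that cools fermions in a driven optical lattice into a Floquet topological insulator. The evidence comes from numerical solutions of a mean-field kinetic equation and concerns the Chern phase at high frequency. For the anomalous phase, which requires resonant driving, only indications were found. Here we prove that a sufficiently narrow bath prepares either phase with arbitrarily small defect density. We use the many-body Floquet-Born-Markov rate equation, without mean-field or high-frequency approximation. Apart from generic conditions, which we verify for the modulated hexagonal lattice, the two quasienergy gaps only need to be unequal, $\Delta_<<\Delta_>$. The bath fills the band below the smaller gap. For periodic boundary conditions, matching upper and lower bounds give the defect density $\exp(-\Delta_</2\Teff)$ to exponential accuracy, with $\Teff=\max\{T,\Ec\Delta_</(\Delta_>-\Delta_<)\}$ for a bath of temperature $T$ and spectral width $\Ec$. For open samples of arbitrary shape, where edge modes may close both gaps, the insulator is reached from every initial state in a number of golden-rule times that does not grow with the system size.
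\end{abstract}

\maketitle

\section{Introduction}

Time-periodic driving gives ultracold atoms in optical lattices access to topological band structures \cite{Eckardt17}. Some of them imitate static Chern insulators. Others are anomalous: their Chern numbers vanish, and yet chiral edge modes cross every quasienergy gap \cite{Kitagawa10,Rudner13}. Anomalous bands have been realized in hexagonal lattices \cite{Wintersperger20}, and adiabatic routes to them are being explored \cite{Asteria26}.

A Floquet band structure, however, does not determine its own occupation. Ramps through a topological transition create excitations \cite{DAlessio15}, and an isolated gas cannot dispose of them. Schnell, Weitenberg, and Eckardt \cite{SWE} therefore proposed to couple each lattice site to a tube of condensed atoms of a heavier species. They solved a mean-field kinetic equation for $16\times16$ unit cells and found an approximate Chern insulator at high frequency, with an effective temperature obtained by fitting. In the anomalous phase they found a high effective temperature and edge dynamics of reduced contrast. Whether a bath can prepare this phase with high fidelity remained open.

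The benefit of a narrow bath is well known \cite{Shirai15,Iadecola15,Seetharam15}. Seetharam \emph{et al.}\ \cite{Seetharam15} noted that a phonon bandwidth below the zone-edge gap forbids Floquet-Umklapp processes. They also argued that the excitation density grows as the square root of any remaining heating rate. Esin \emph{et al.}\ \cite{Esin18} placed the Debye energy between the two gaps of a Floquet Chern insulator and solved a Boltzmann equation on a cylinder. That a bath can select a particular Floquet state is also known \cite{Diermann19}. Recent work extends dissipative stabilization to interacting ground states of Floquet-engineered effective Hamiltonians \cite{Wanckel26,Raman26,Steinfadt26}, and studies pumping and transport in anomalous phases coupled to reservoirs \cite{Dutta26,Kumari26}. We know of no proof that a bosonic bath prepares an anomalous insulator. The bandwidth argument does not supply one for a sample with edges, since its quasienergies fill the whole Floquet-Brillouin zone and Umklapp processes occur at arbitrarily small phonon energy.

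In this paper we give such a proof, for the lattice and the bath of Ref.~\cite{SWE} and within the rate equation used there, but without the mean-field approximation. We also determine which band is filled, and derive a closed formula for the effective temperature of a narrow bath. Neither result requires a high driving frequency.

Section~\ref{sec:model} defines the model. Section~\ref{sec:Teff} presents the steady state of the bulk, and Sec.~\ref{sec:open} treats relaxation in samples with edges. In Sec.~\ref{sec:drive} we apply both results to the phase diagram of the hexagonal lattice. We conclude in Sec.~\ref{sec:summary}. The proofs are given in the appendices.

\section{Model: Driven two-band lattice and tube bath}
\label{sec:model}

\subsection{System Hamiltonian and quasienergy gaps}

We set $\hbar=k_\mathrm{B}=1$. The system of Ref.~\cite{SWE} consists of spinless fermions on a half-filled hexagonal lattice,
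\begin{equation}
\hat H_\mathrm{S}(t)=-\sum_{\langle l,l'\rangle}J_{n(l,l')}(t)\,\hat a_l^\dagger\hat a_{l'},\qquad
J_n(t)=\frac J2\left[\e^{A\cos(\omega t+\varphi_n)}+1\right].
\label{eq:HS}
\end{equation}
Here $n=1,2,3$ labels the bond direction and $\varphi_n=2\pi(n-1)/3$. The period is $\cT=2\pi/\omega$, and an overline denotes the average over it. Our theorems hold for any translation-invariant, finite-range, continuously driven hopping model in two dimensions with two sites per cell. We write $l=(r,s)$ with cell $r\in\mathbb Z^2$ and sublattice $s$.

Let $U(k)$ be the one-cycle evolution operator at quasimomentum $k$. We assume that its eigenvalues sweep two disjoint arcs of the unit circle, so that there are two quasienergy gaps, of widths $0<\Delta_<\le\Delta_>$. \emph{We place the boundary of the Floquet-Brillouin zone in the middle of the larger gap.} In this zone the bands are $\ve_-(k)<\ve_+(k)$, with normalized Floquet modes $u_{\lambda k}(s,t)$, $\lambda=\pm$. The center of the smaller gap is denoted by $\mu$.

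Density coupling to the bath involves the functions
\begin{equation}
r^{(K)}_{\lambda'\lambda}(k',k)=\sum_s\left|\overline{\e^{-iK\omega t}\,u_{\lambda'k'}(s,t)^*\,u_{\lambda k}(s,t)}\right|^2 .
\end{equation}
Like the bands, they are real analytic. They satisfy $\sum_Kr^{(K)}_{\lambda'\lambda}\le1$ and $r^{(0)}_{\lambda\lambda}(k,k)\ge1/2$. We impose two nondegeneracy conditions:
\begin{itemize}
\item[(C1)] The only periods of $\ve_+$ and of $\ve_-$ are reciprocal lattice vectors. In particular, no band is flat.
\item[(C2)] Neither $r^{(0)}_{-+}$ nor $r^{(-1)}_{+-}$ vanishes identically.
\end{itemize}
A condition similar to (C1) appears in the theory of quantum ergodicity on periodic graphs \cite{McKenzie22}. Both conditions are verified for Eq.~\eqref{eq:HS} in Sec.~\ref{sec:drive}.

\subsection{Many-body rate equation}

A finite sample has Floquet modes $u_\alpha(l,t)$ and quasienergies $\ve_\alpha$ in the chosen zone. On a torus we take Bloch states, and otherwise any eigenbasis. A site that carries a tube couples to it through its occupation number. At weak coupling the single-particle rate from $\beta$ to $\alpha$ is $R_{\alpha\beta}=\sum_KR^{(K)}_{\alpha\beta}$, with \cite{SWE}
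\begin{equation}
R^{(K)}_{\alpha\beta}=M^{(K)}_{\alpha\beta}\,g(\ve_\alpha-\ve_\beta+K\omega),\qquad
M^{(K)}_{\alpha\beta}=\sum_l\left|\overline{\e^{-iK\omega t}u_\alpha(l,t)^*u_\beta(l,t)}\right|^2,\qquad
g(E)=\frac{\cJ(E)}{\e^{E/T}-1}.
\label{eq:rates}
\end{equation}
The sum runs over the sites with tubes. The spectral density $\cJ$ is odd and includes the squared coupling constant. Terms with $K\ne0$ are Floquet-Umklapp processes. We have $M^{(K)}_{\alpha\beta}=M^{(-K)}_{\beta\alpha}$, and Parseval's identity and completeness give the sum rule
\begin{equation}
\sum_{\alpha,K}M^{(K)}_{\alpha\beta}=\sum_l\overline{|u_\beta(l,t)|^2}\le1 .
\label{eq:sumrule}
\end{equation}
We abbreviate $\hat g(E)=\sup_{|E'|\ge E}g(E')$.

The many-body state is a probability distribution $p(\mathbf n)$ over occupation numbers $n_\alpha\in\{0,1\}$. It obeys the Pauli equation \cite{Vorberg15}
\begin{equation}
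\partial_tp(\mathbf n)=\sum_{\alpha\ne\beta}n_\beta(1-n_\alpha)\left[R_{\beta\alpha}\,p(\mathbf n^{\beta\to\alpha})-R_{\alpha\beta}\,p(\mathbf n)\right],
\label{eq:Pauli}
\end{equation}
where $\mathbf n^{\beta\to\alpha}$ results from moving a particle from $\beta$ to $\alpha$. This equation neglects coherences between Floquet states and presupposes rates below the level spacings \cite{Hone09}. We take it as the definition of the dynamics and make no further approximation.

The target state has all modes with $\ve_\alpha\le\mu$ filled and the others empty. A \emph{defect} is a particle above $\mu$ or a hole at or below it. We denote by $\nu_\alpha$ the probability of a defect in mode $\alpha$, and by $\nu$ the average of $\nu_\alpha$ over all modes.

For $E>0$, the spectral density of the tubes derived in Ref.~\cite{SWE} can be written as
\begin{equation}
\cJ(E)=\cJ_0\frac{\sqrt y\,\e^{-y}}{y+G/\Ec},\qquad
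y=\frac{\sqrt{E^2+G^2}-G}{\Ec},\qquad
\Ec=\frac{m_\mathrm{S}}{m_\mathrm{B}}\,\Omega_\mathrm{T}.
\label{eq:tube}
\end{equation}
Here $G$ is the interaction energy of the condensate, $m_\mathrm{S}/m_\mathrm{B}$ the mass ratio of system and bath atoms, and $\Omega_\mathrm{T}$ the transverse trap frequency of the fermions. By a narrow bath we mean small $\Ec$ at fixed $G/\Ec>0$. The prefactor $\cJ_0$ only sets the unit of time and is kept fixed. We will use only that $\cJ(E)=j(E/\Ec)$, where $j$ is continuous and positive, $j(x)=O(x)$ for $x\to0$, and $x^{-1}\ln j(x)\to-1$ for $x\to\infty$.

\section{Steady state and effective temperature}
\label{sec:Teff}

We first consider a torus of $L\times L$ cells with a tube at every site.

\begin{theorem}\label{thm:bulk}
Assume (C1), (C2), and $\Delta_<<\Delta_>$. Take the bath \eqref{eq:tube} with a fixed ratio $T/\Ec>0$, and define
\begin{equation}
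\Teff=\max\left\{T,\ \Ec\,\frac{\Delta_<}{\Delta_>-\Delta_<}\right\}.
\label{eq:Teff}
\end{equation}
Let $\eta>0$. For every sufficiently small $\Ec$ and every sufficiently large $L$, each stationary solution of Eq.~\eqref{eq:Pauli} satisfies
\begin{equation}
\e^{-\eta/\Ec}\,\e^{-\Delta_</2\Teff}\ \le\ \nu\ \le\ \max_\alpha\nu_\alpha\ \le\ \e^{\eta/\Ec}\,\e^{-\Delta_</2\Teff}.
\label{eq:main}
\end{equation}
The size required for the upper bound does not depend on $\Ec$. For equal gaps, Eq.~\eqref{eq:main} holds with $\Teff=\infty$.
\end{theorem}

Thus the defect density is that of an insulator with gap $\Delta_<$ at temperature $\Teff$, up to subexponential factors. It is exponentially small in $1/\Ec$ if and only if the gaps differ. Cooling the bath below $\Ec\Delta_</(\Delta_>-\Delta_<)$ does not improve the exponent.

The form of Eq.~\eqref{eq:Teff} can be anticipated from the balance argument of Ref.~\cite{Seetharam15}. Particles and holes recombine across the smaller gap at a rate of order $\nu^2\cJ(\Delta_<)$. They are created by absorption across the same gap, at rate $\cJ(\Delta_<)\e^{-\Delta_</T}$, and by emission across the larger one, at rate $\cJ(\Delta_>)$. This argument ignores correlations and trapping in local band minima. It also presumes nonzero matrix elements at the band edges, which fails for Eq.~\eqref{eq:HS} (see Sec.~\ref{sec:drive}). The proof in Appendix~\ref{app:bulk} handles all three points.

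Since Eq.~\eqref{eq:main} controls every single mode, it fixes the topology of the steady state. The one-body density matrix is
\begin{equation}
\varrho(k,t)=\sum_{\lambda=\pm}\av{n_{\lambda k}}\,\ket{u_{\lambda k}(t)}\bra{u_{\lambda k}(t)} .
\end{equation}
Once $\max_\alpha\nu_\alpha<1/2$, its Bloch vector is nonzero and points along that of $u_{-,k}(t)$ for all $k$ and $t$. The steady state then has exactly the Chern number of this band. If that number vanishes, it also has exactly the Hopf linking number of the band's micromotion, which detects the anomalous winding number and is accessible by state tomography \cite{Unal19}.

\section{Open boundaries and preparation time}
\label{sec:open}

Let $\Omega\subset\mathbb R^2$ be a bounded, connected, open set of unit area with Lipschitz boundary. The sample consists of the cells in $L\Omega$, with any termination within a fixed distance of the boundary. It contains one fermion for every two sites, up to rounding. Tubes are attached to all sites at distance at least $\ell$ from the boundary, where $0\le\ell\le\sqrt L$. Reference~\cite{SWE} uses $\ell=0$. The next result allows any spectral density for which $g$ is bounded.

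\begin{theorem}\label{thm:open}
Assume (C1) and (C2), and fix energies $\Delta_<<E_1<E_2<\Delta_>$. For every $\eta>0$ and $m\ge0$ there are constants $\delta,c,C,T_0,L_0>0$, independent of the bath and of $\ell$, with the following property. If $L\ge L_0$ and $0\le T\le T_0$, then for every initial distribution and all $t\ge0$,
\begin{equation}
\nu(t)\le\eta+C\e^{-cwt}+\frac Cw\left[\hat g(E_2)+\frac{\hat g(0)}{L(1+\ell)^m}\right],\qquad
w=\inf_{\delta\le E\le E_1}\cJ(E).
\label{eq:open}
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:open}. For the tube bath, $\hat g(E_2)/w\le\exp\{-[E_2-E_1-o(1)]/\Ec\}$. We can therefore choose $\Ec$, and then a minimal size, so that each of the last two terms is below $\eta$. This gives
\begin{equation}
\nu(t)\le4\eta\qquad\text{for all }t\ge\frac{\ln(C/\eta)}{cw}.
\end{equation}
Any prescribed defect density is thus reached and maintained. In units of $1/\cJ_0$, the preparation time is independent of the size and of the initial state. The topological invariants of the bands do not enter, so the anomalous phase is included.

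The last term of Eq.~\eqref{eq:open} bounds the heating by edge modes in the larger gap. These modes let particles cross the zone boundary in small steps, which a narrow bath does not suppress. The term can be reduced by enlarging the sample. It also falls faster than any power of the width $\ell$ of a rim that is left free of tubes. This suggests making the condensate slightly smaller than the fermionic sample.

The main difficulty in the proof is spatial. Particles and holes recombine only where their wave functions overlap, and the eigenmodes of a general sample are unknown. We show that a configuration that emits few phonons is locally a Fermi sea, and that its stationarity under the coherent dynamics makes the Fermi level uniform.

\section{Variation of the driving parameters}
\label{sec:drive}

The model \eqref{eq:HS} depends on $A$ and on the pulse area
\begin{equation}
\theta=\int_0^\cT J_n(t)\,\dd t=\frac{\pi J}{\omega}\left[1+I_0(A)\right],
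\end{equation}
where $I_m$ are the modified Bessel functions. Let $\Delta_0$ and $\Delta_\pi$ be the gaps around the quasienergies $0$ and $\omega/2$. Appendix~\ref{app:hex} proves the following.

\begin{proposition}\label{prop:hex}
(a) For every $A>0$, conditions (C1) and (C2) hold at all but countably many of the values of $\theta$ for which both gaps are open. (b) For $A\to\infty$ at fixed $0<\theta<\pi/2$,
\begin{equation}
\frac{\Delta_0}{\omega}\to\frac1\pi\arccos\frac{\cos\theta\,(3-\cos^2\theta)}{2},\qquad
\frac{\Delta_\pi}{\omega}\to\left|1-\frac{3\theta}{\pi}\right| .
\label{eq:gaps}
\end{equation}
The first limit is smaller than the second for $\theta<\theta_*=\arccos\sqrt{3/7}$, and larger for $\theta>\theta_*$.
\end{proposition}

By part (a), both theorems apply at almost every point of the phase diagram with open and unequal gaps. For large $A$ the drive approaches the three-step protocol of Refs.~\cite{Kitagawa10,Quelle17}. That protocol has Chern numbers $\pm1$ for $0<\theta<\pi/3$ and is anomalous for $\pi/3<\theta<2\pi/3$. Naming the bands as in the conventional zone $[-\omega/2,\omega/2)$, we obtain the following steady states for large $A$ and a narrow bath:
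\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}l}
\hline
pulse area & phase & smaller gap & filled band\\
\hline
$0<\theta<\theta_*$ & Chern & $\Delta_0$ & lower\\
$\theta_*<\theta<\pi/3$ & Chern & $\Delta_\pi$ & upper\\
$\pi/3<\theta<\pi/2$ & anomalous & $\Delta_\pi$ & upper\\
\hline
\end{tabular}
\end{center}
The Chern number of the steady state reverses at $\theta_*$, although no gap closes there. In the adjacent anomalous region the bath fills the \emph{upper} band, whereas the reference state of Ref.~\cite{SWE} has the lower band filled. At $\theta=2\pi/5$, for example, Eq.~\eqref{eq:gaps} gives $\Delta_\pi=0.2\,\omega$ and $\Delta_0\approx0.35\,\omega$, so that $\Teff\approx\max\{T,1.3\Ec\}$.

In the three-step limit the gap $\Delta_\pi$ is attained at $k=0$. A selection rule forbids the transition across it at exactly this point (Appendix~\ref{app:hex}). This is why (C2) must allow for zeros at the band edges.

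Our results require $\Ec\ll|\Delta_0-\Delta_\pi|$. For the Li--Cs parameters of Ref.~\cite{SWE}, the tunneling formula quoted there gives the rough estimate $\Ec\approx7J$. The anomalous example of that work has $\omega=11.7J$ and therefore lies outside this regime, which is consistent with its high effective temperature. Entering the regime calls for a larger effective mass of the bath atoms. A lattice along the tubes, as suggested in Ref.~\cite{SWE}, is one option.

\section{Summary and Outlook}
\label{sec:summary}

We have proved, within the many-body rate equation, that a narrow bosonic bath prepares a generic two-band Floquet insulator with unequal gaps, including the anomalous one. The bath fills the band below the smaller gap. For the torus we found the exact exponent of the defect density. For open samples we showed that any defect density can be reached in a size-independent number of golden-rule times.

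Some questions remain. The constants in Theorem~\ref{thm:open} come from a compactness argument and are not explicit. That theorem also leaves the occupations of the $O(L)$ edge modes undetermined. Finally, the coupling for which Eq.~\eqref{eq:Pauli} is accurate decreases with the system size. At fixed coupling, a large sample will show diffusion of defects \cite{Esin18} and multiphonon processes, and it would be valuable to extend the bounds to that regime.

\appendix

\section{Free-energy inequality}
\label{app:free}

Both proofs use a quantitative form of the positivity of entropy production \cite{Spohn78}. Define
\begin{equation}
\cE(\mathbf n)=\sum_{\ve_\alpha>\mu}(\ve_\alpha-\mu)n_\alpha+\sum_{\ve_\alpha\le\mu}(\mu-\ve_\alpha)(1-n_\alpha),\qquad
\cF=\av{\cE}+T\sum_{\mathbf n}p\ln p ,
\end{equation}
and let $R_\mathrm{U}=\sum_{K\ne0}\sum_{\alpha\beta}R^{(K)}_{\alpha\beta}$ be the total Umklapp rate.

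\begin{lemma}\label{lem:free}
Let $\delta>0$ and $0\le B_{\alpha\beta}\le R^{(0)}_{\alpha\beta}$, with $B_{\alpha\beta}=0$ unless $\ve_\beta-\ve_\alpha\ge\delta$. Then
\begin{equation}
\dot\cF\le-\frac\delta2\sum_{\alpha\beta}B_{\alpha\beta}\left\langle n_\beta(1-n_\alpha)-\e^{-\delta/2T}n_\alpha(1-n_\beta)\right\rangle+(\omega+T)R_\mathrm{U}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p>0$. For other initial distributions, including stationary ones, the time-integrated inequality follows by continuity.

Consider two configurations $\mathbf n$ and $\mathbf n^{\beta\to\alpha}$ with probabilities $p$ and $p'$, and with $E=\ve_\beta-\ve_\alpha\ge0$. Since $R^{(0)}_{\beta\alpha}=\e^{-E/T}R^{(0)}_{\alpha\beta}$, the $K=0$ jumps between them contribute $-R^{(0)}_{\alpha\beta}\Phi$ to $\dot\cF$, where
\begin{equation}
\Phi=\left(p-p'\e^{-E/T}\right)\left[E+T\ln(p/p')\right]\ge0 .
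\end{equation}
For $E\ge\delta$ we have $\Phi\ge(\delta/2)(p-p'\e^{-\delta/2T})$. This is trivial if the right side is negative. Otherwise the second factor of $\Phi$ is at least $\delta/2$, and the first is at least $p-p'\e^{-\delta/2T}$. At $T=0$ one has $\Phi=Ep$, and the bound is immediate. Summing over pairs gives the first term.

An Umklapp jump raises $\cE$ by at most $\omega$. Its contribution to the entropy term is its rate times $Tp\ln(p'/p)\le Tp'$. The total Umklapp rate into or out of any configuration is at most $R_\mathrm{U}$. This gives the second term.
\end{proof}

\section{Steady state on the torus}
\label{app:bulk}

We prove Theorem~\ref{thm:bulk}. Put $V=L^2$, so that $M^{(K)}=r^{(K)}/V$. Let $N$ be the number of particles in the upper band, which equals the number of holes in the lower one. Then $\nu=\av N/V$. Set
\begin{equation}
z=\e^{-\Delta_</\Teff}=\max\left\{\e^{-\Delta_</T},\ \e^{-(\Delta_>-\Delta_<)/\Ec}\right\}.
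\end{equation}
Fix a small $\delta>0$. Constants $c\in(0,1)$ and $C$ may depend on $\delta$, but not on $\Ec$ or $L$. We write $a\preceq b$ if $a\le\e^{C_0\delta/\Ec}b$ for all sufficiently small $\Ec$, with $C_0$ independent of $\delta$ and $L$. Since $\delta$ is arbitrary, it suffices to show $\sqrt z\preceq\nu$ and $\max_\alpha\nu_\alpha\preceq\sqrt z$.

The properties of $j$ imply $\hat g(0)\le C$ and $\hat g(E)\preceq\e^{-E/\Ec}$ for fixed $E>0$. They also imply
\begin{equation}
\kappa:=\min_{c\le|E|\le\delta}g(E)\succeq1 .
\end{equation}
A jump from the lower to the upper band absorbs at least $\Delta_<$ or emits at least $\Delta_>$. By Eq.~\eqref{eq:sumrule}, the rate of such jumps into or out of a given mode is at most
\begin{equation}
\Gamma=\e^{-\Delta_</T}\hat g(\Delta_<)+\hat g(\Delta_>)\preceq z\,\e^{-\Delta_</\Ec}.
\label{eq:Gamma}
\end{equation}
Every Umklapp process exchanges at least $\Delta_>$, so $R_\mathrm{U}\le2V\hat g(\Delta_>)\preceq Vz$.

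Define the band-edge windows $W_+=\{k:\ve_+\le\min\ve_++\delta\}$ and $W_-=\{k:\ve_-\ge\max\ve_--\delta\}$. By (C2) and analyticity, there are nonempty open sets $W'_\pm\subset W_\pm$ with $r^{(0)}_{-+}\ge c$ on $W'_-\times W'_+$. Let $X$ and $X'$ count the upper-band particles in $W_+$ and $W'_+$. Let $Y$ and $Y'$ count the lower-band holes in $W_-$ and $W'_-$.

\begin{lemma}\label{lem:targets}
Let $\mathcal K$ be a compact set of momenta and $O$ an open set of pairs $(k,k')$ that contains a pair for each $k\in\mathcal K$. There is $c>0$ such that, for large $L$, each $k\in\mathcal K$ has at least $cV$ allowed momenta $k'$, called its targets, with
\[
(k,k')\in O,\qquad r^{(0)}_{\lambda\lambda}(k',k)\ge c,\qquad|\ve_\lambda(k')-\ve_\lambda(k)|\ge c .
\]
\end{lemma}

\begin{proof}
For fixed $k$, the functions $r^{(0)}_{\lambda\lambda}(k',k)$ and $\ve_\lambda(k')-\ve_\lambda(k)$ are analytic in $k'$ and not identically zero. Both are therefore nonzero at some $k'$ with $(k,k')\in O$. They remain bounded away from zero on a product of neighborhoods of $k$ and $k'$ inside $O$. Finitely many of these neighborhoods of $k$ cover $\mathcal K$.
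\end{proof}

\emph{Step 1: Descent to the band edges.}
Apply Lemma~\ref{lem:targets} to $\mathcal K=\{\ve_+\ge\min\ve_++\delta\}$ and $O=\{0<\ve_+(k)-\ve_+(k')<\delta\}$, and correspondingly to holes. Let
\begin{equation}
I=\sum M^{(0)}_{\alpha\beta}\,n_\beta(1-n_\alpha),
\end{equation}
where the sum runs over pairs within the same band with $c\le\ve_\beta-\ve_\alpha\le\delta$.

Consider the lowest $\lceil cV/2\rceil$ particles of the upper band, or all of them if there are fewer. Each has fewer than $cV/2$ upper-band particles below it. If it lies outside $W_+$, at least $cV/2$ of its targets are empty, and it contributes at least $c^2/2$ to $I$. Hence $\min\{N,cV/2\}\le X+2I/c^2$. The same holds with $Y$ in place of $X$. As $N\le V$, every configuration satisfies
\begin{equation}
N\le C\left(\sqrt{XY}+I\right).
\label{eq:pointwise}
\end{equation}

Now use Lemma~\ref{lem:free} in the steady state, with energy threshold $c$ and with $B=\kappa M^{(0)}$ on the pairs in $I$. The sum over reversed jumps is at most $2N$ by Eq.~\eqref{eq:sumrule}, so
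\begin{equation}
\av I\le2\e^{-c/2T}\av N+CR_\mathrm{U}/\kappa .
\end{equation}
We insert this into the average of Eq.~\eqref{eq:pointwise}. For small $\Ec$ the term with $\av N$ can be absorbed on the left, which leaves
\begin{equation}
\av N\preceq\sqrt{\av{XY}}+Vz .
\label{eq:step1}
\end{equation}

\emph{Step 2: Spreading within the windows.}
By Lemma~\ref{lem:targets}, every $k\in W_+$ has $cV$ targets in $W'_+$. Particles therefore enter $W'_+$ from the rest of $W_+$ at a total rate of at least
\begin{equation}
c\kappa(X-X')(c-X'/V)\ge c\kappa(cX-2X').
\end{equation}
Each such jump raises the product $X'Y$ by $Y$. By Eq.~\eqref{eq:sumrule}, $X'$ decreases at a rate of at most $\hat g(0)X'$, and $Y$ at a rate of at most $\hat g(0)Y$. The product thus loses at most $2\hat g(0)X'Y$ per unit time. Stationarity of $\av{X'Y}$ gives
\begin{equation}
c\kappa\av{(cX-2X')Y}\le2\hat g(0)\av{X'Y},
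\end{equation}
that is, $\av{XY}\preceq\av{X'Y}$. The same argument for holes, applied to $X'Y'$, gives $\av{X'Y}\preceq\av{X'Y'}$.

\emph{Step 3: Recombination.}
Each particle in $W'_+$ recombines with each hole in $W'_-$ at a rate $\succeq\e^{-\Delta_</\Ec}/V$. Pairs are created at a total rate of at most $V\Gamma$. Stationarity of $\av N$ and Eq.~\eqref{eq:Gamma} give $\av{X'Y'}\preceq V^2z$. With Step~2 and Eq.~\eqref{eq:step1}, we conclude that $\nu\preceq\sqrt z$.

\emph{Step 4: Individual modes.}
By Lemma~\ref{lem:targets}, every upper-band mode $\beta$ has $cV$ targets within an energy distance $\delta$. Its outflow is at least $c\kappa\av{n_\beta(c-N/V)}$, and its inflow is at most $\hat g(0)\nu+\Gamma$. Therefore $\av{n_\beta}\preceq\nu+\Gamma\preceq\sqrt z$. Holes are treated in the same way. This proves the upper bound, for all $L$ above a threshold that depends only on $\delta$ and the band structure.

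\emph{Step 5: Lower bound.}
Pairs are created by absorption from $W'_-$ to $W'_+$. By (C2), they are also created by $K=-1$ emission between two open sets on which $r^{(-1)}_{+-}\ge c$. We choose these sets within $\delta$ of the bottom of the lower band and of the top of the upper band, so that the emitted energy is at most $\Delta_>+2\delta$. After decreasing $c$, each of the four sets contains at least $2cV$ modes. In every configuration with $N\le cV$, pairs are therefore created at a rate of at least $V\Gamma'$, where $\Gamma'\succeq z\,\e^{-\Delta_</\Ec}$. The recombination rate is always at most $\hat g(\Delta_<)N^2/V$.

Let $\pi_i$ be the stationary probability of $N=i$. A jump changes $N$ by at most one, so the probability currents between $N=i$ and $N=i+1$ balance:
\begin{equation}
\pi_iV\Gamma'\le\pi_{i+1}\,\hat g(\Delta_<)(i+1)^2/V\qquad(i\le cV).
\end{equation}
Let $i_*$ be the integer part of $V\min\{c,[\Gamma'/2\hat g(\Delta_<)]^{1/2}\}$. For $i<i_*$ we have $\pi_i\le\pi_{i+1}/2$, so that $\sum_{i<i_*}\pi_i\le\pi_{i_*}$. Hence $N\ge i_*$ with probability at least $1/2$. Once $L$ is so large that $i_*\ge1$, this gives $\nu\ge i_*/2V\succeq\sqrt z$. No step used that the gaps are unequal. \qed

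\section{Relaxation in samples with edges}
\label{app:open}

We prove Theorem~\ref{thm:open}. Let $U_L(t)$ and $U(t)$ be the single-particle evolution operators of the sample and of the infinite lattice, with $U_L=U_L(\cT)$ and $U=U(\cT)$. We identify functions on the unit circle with periodic functions of the quasienergy. Momentum integrals are normalized to one. For large $L$ the sample has at most $3L^2$ sites.

\subsection{Locality and edge modes}

Let $d_l$ be the distance of site $l$ from the boundary. For any smooth function $h$ on the circle and any $m$,
\begin{equation}
\left\|\left[h(U_L)U_L(t)^\dagger-h(U)U(t)^\dagger\right]\ket l\right\|\le C_m(1+d_l)^{-m},\qquad0\le t\le\cT .
\label{eq:local}
\end{equation}
Indeed, the two Dyson series agree on $\ket l$ up to an order proportional to $d_l$. After a time $\tau$ the evolved vectors therefore differ by at most $C\e^{C|\tau|-d_l}$. Expand $h(U)=\sum_ih_iU^i$, and use this estimate for $|i|$ below a small multiple of $d_l$. For larger $|i|$, use the rapid decay of $h_i$.

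If $h\ge0$ vanishes on the bulk bands, then $h(U)=0$, and Eq.~\eqref{eq:local} gives $\sum_\alpha h(\ve_\alpha)|u_\alpha(l,t)|^2\le C_m(1+d_l)^{-m}$. There are $O(L(1+d))$ sites with $d_l\le d$. For any closed arc $\mathcal I$ inside a bulk gap, it follows that
\begin{equation}
\sum_{\ve_\alpha\in\mathcal I}\ \sum_{l:\,d_l\ge\ell}\overline{|u_\alpha(l,t)|^2}\le C_mL(1+\ell)^{-m}.
\label{eq:edge}
\end{equation}
For $\ell=0$ this says that $\mathcal I$ contains $O(L)$ quasienergies.

An Umklapp process that exchanges less than $E_2$ involves at least one mode within $E_2/2$ of the zone boundary. That arc lies inside the larger gap. Equations~\eqref{eq:sumrule} and \eqref{eq:edge} yield
\begin{equation}
R_\mathrm{U}\le3L^2\hat g(E_2)+C_mL(1+\ell)^{-m}\hat g(0).
\label{eq:RU}
\end{equation}

\subsection{Phase-space limit of a configuration}

To a configuration we assign the projector $P_L=\sum_\alpha n_\alpha\ket{u_\alpha(0)}\bra{u_\alpha(0)}$, extended by zero outside the sample. It commutes with $U_L$. For $\xi,\zeta\in\ell^2(\mathbb Z^2;\mathbb C^2)$, let $\xi_r,\zeta_r$ be their translates by $r$, and define
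\begin{equation}
G_L^{\xi\zeta}(x)=\bra{\xi_r}P_L\ket{\zeta_r},\qquad r=\lfloor Lx\rfloor,\quad x\in\Omega .
\end{equation}
Let $\Pi_\lambda(k)$ be the eigenprojectors of $U(k)$. The following lemma combines Wigner limits \cite{Gerard97} with a lattice form of velocity averaging \cite{Golse88}.

\begin{lemma}\label{lem:wigner}
Every sequence of configurations with $L\to\infty$ has a subsequence for which there are measurable functions $0\le f_\pm(x,k)\le1$ such that, for all $\xi,\zeta$,
\begin{equation}
G_L^{\xi\zeta}(x)\to\sum_\lambda\int\dd k\,f_\lambda(x,k)\,\hat\xi(k)^\dagger\Pi_\lambda(k)\hat\zeta(k)\qquad\text{strongly in }L^2(\Omega).
\label{eq:wigner}
\end{equation}
Moreover, $\nabla_k\ve_\lambda\cdot\nabla_xf_\lambda=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
\emph{(i) Nondegeneracy.} For $q\ne0$ in the Brillouin zone, consider the measure of the set $\{k:|\ve_\lambda(k+q)-\ve_\lambda(k)|\le a|q|\}$. Let $\psi(a)$ be its supremum over $q$ and $\lambda$. We claim that $\psi(a)\to0$ for $a\to0$. Otherwise there are $a_i\to0$ and $q_i$ for which the measure stays above a positive constant. Along a subsequence, $[\ve_\lambda(k+q_i)-\ve_\lambda(k)]/|q_i|$ converges uniformly, either to a difference quotient or to a directional derivative. The limit is analytic and vanishes on a set of positive measure, hence identically. This contradicts (C1).

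\emph{(ii) Compactness.} Let $\chi$ be real, smooth, and compactly supported in $\Omega$. Write $\chi_L$ for multiplication by $\chi(r/L)$, and set $Q=\chi_LP_L\chi_L$. In Hilbert-Schmidt norm, $\|Q\|_2\le CL$ and $\|[\chi_L,U]\|_2\le C$. Equation~\eqref{eq:local} and $[P_L,U_L]=0$ give $\|\chi_L[P_L,U]\chi_L\|_2\le C$. Hence $\|[Q,U]\|_2\le C$. In the Floquet-Bloch basis these bounds read
\begin{equation}
\sum_{\lambda\lambda'}\iint\dd k\,\dd k'\,|Q_{\lambda\lambda'}(k,k')|^2\,D_{\lambda\lambda'}(k,k')\le CL^2,\qquad
D_{\lambda\lambda'}=1+L^2\left|\e^{-i\ve_\lambda(k)\cT}-\e^{-i\ve_{\lambda'}(k')\cT}\right|^2 .
\end{equation}
Let $\xi,\zeta$ be single-site states and $\phi(r)=\bra{\xi_r}Q\ket{\zeta_r}$. Its Fourier transform obeys $|\hat\phi(q)|\le\sum_{\lambda\lambda'}\int\dd k\,|Q_{\lambda\lambda'}(k+q,k)|$. For all $a,R>0$, the Cauchy-Schwarz inequality gives
\begin{equation}
\frac1{L^2}\int_{|q|>R/L}\dd q\,|\hat\phi(q)|^2
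\le C\sup_{|q|>R/L}\sum_{\lambda\lambda'}\int\frac{\dd k}{D_{\lambda\lambda'}(k+q,k)}
\le C\left[\frac1{L^2}+\psi(a)+\frac1{a^2R^2}\right].
\end{equation}
The first term in the bracket comes from $\lambda\ne\lambda'$. By (i), the right side is arbitrarily small for suitable $a$ and $R$ and all large $L$. The part of $\phi$ with $|q|\le R/L$, viewed as a function of $x=r/L$, is bounded by $CR$ and has gradient at most $CR^2$. By the Arzel\`a-Ascoli theorem, the functions $\phi(\lfloor Lx\rfloor)=\chi^2G_L^{\xi\zeta}+O(1/L)$ are therefore precompact in $L^2(\Omega)$. Since $\chi$ is arbitrary and $|G_L^{\xi\zeta}|\le\|\xi\|\|\zeta\|$, so are the $G_L^{\xi\zeta}$. A diagonal subsequence converges for all single-site states, and by density for all $\xi,\zeta$.

\emph{(iii) Form of the limit.} For almost every $x$, the limits are the matrix elements of an operator between $0$ and $1$. Translating both $\xi$ and $\zeta$ shifts $x$ by $O(1/L)$, so this operator is translation invariant. By Eq.~\eqref{eq:local} it commutes with $U$. The eigenvalues of $U(k)$ are distinct, so its symbol has the form $\sum_\lambda f_\lambda(x,k)\Pi_\lambda(k)$.

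\emph{(iv) Transport equation.} Let $Z$ be the operator with symbol $b(k)\Pi_\lambda(k)$, where $b$ is smooth and periodic. By Eq.~\eqref{eq:local}, $\tr P_L(U^\dagger\chi_LZU-\chi_LZ)\to0$. A Taylor expansion of $\chi$ gives
\begin{equation}
U^\dagger\chi_LZU-\chi_LZ=U^\dagger[\chi_L,U]Z=\frac1L(\nabla\chi)_L\cdot(iU^\dagger\nabla_kU)Z+\text{remainder}.
\end{equation}
The matrix elements of the remainder are $O(L^{-2})$. They decay rapidly away from the diagonal and from the support of $\chi_L$, so its trace norm is $O(1)$. We take the trace with $P_L$, divide by $L$, and use Eq.~\eqref{eq:wigner} and $\tr(\Pi_\lambda\,iU^\dagger\nabla_kU)=\cT\nabla_k\ve_\lambda$. The result is $\iint\dd x\,\dd k\,f_\lambda\,b\,\nabla_k\ve_\lambda\cdot\nabla\chi=0$.
\end{proof}

\subsection{Excited configurations emit at an extensive rate}

Define
\begin{equation}
I_\delta(\mathbf n)=\sum_{\delta\le\ve_\beta-\ve_\alpha\le E_1}M^{(0)}_{\alpha\beta}\,n_\beta(1-n_\alpha).
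\end{equation}

\begin{lemma}\label{lem:coercive}
For every $\eta'>0$ there are $\delta>0$ and $L_0$ such that, for $L\ge L_0$ and $\ell\le\sqrt L$, every half-filled configuration with $\cE\ge\eta'L^2$ satisfies $I_\delta\ge\delta L^2$.
\end{lemma}

The passage from local to global equilibrium in the proof follows a familiar idea of kinetic theory \cite{Desvillettes01}.

\begin{proof}
Suppose the claim is false. Then there are configurations with $L\to\infty$ and $\cE\ge\eta'L^2$ for which $I_\delta/L^2\to0$ for every fixed $\delta$. Pass to the subsequence of Lemma~\ref{lem:wigner}.

\emph{(i) Limit of the emission rate.} Let $0\le h_1,h_2\le1$ be smooth and supported in the interior of the zone, with $\delta\le E-E'\le E_1$ for all $E\in\operatorname{supp}h_1$ and $E'\in\operatorname{supp}h_2$. Define
\begin{equation}
\ket{\xi^i_l(t)}=\sum_\alpha h_i(\ve_\alpha)\,u_\alpha(l,t)^*\ket{u_\alpha(0)}.
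\end{equation}
Expanding the square in Eq.~\eqref{eq:rates}, we find
\begin{align}
I_\delta&\ge\sum_{\alpha\beta}h_1(\ve_\beta)^2h_2(\ve_\alpha)^2M^{(0)}_{\alpha\beta}\,n_\beta(1-n_\alpha)\nonumber\\
&=\sum_l\int_0^\cT\!\!\int_0^\cT\frac{\dd t\,\dd t'}{\cT^2}\,
\bra{\xi^1_l(t)}P_L\ket{\xi^1_l(t')}\,\bra{\xi^2_l(t')}(1-P_L)\ket{\xi^2_l(t)} .
\end{align}
The vector $\xi^i_l(t)$ equals $h(U_L)U_L(t)^\dagger\ket l$ for $h(E)=h_i(E)\e^{-iEt}$, which is smooth on the circle. By Eq.~\eqref{eq:local}, we may replace it by the translate of a fixed bulk vector. This replacement, and adding the sites of the rim, change the sum by $o(L^2)$. Both factors are bounded and converge strongly by Eq.~\eqref{eq:wigner}, so their product converges. Dividing by $L^2$, we obtain
\begin{equation}
\sum_{\lambda\lambda'}\int_\Omega\dd x\iint\dd k\,\dd k'\,h_1(\ve_\lambda(k))^2\,h_2(\ve_{\lambda'}(k'))^2\,r^{(0)}_{\lambda'\lambda}(k',k)\,f_\lambda(x,k)\left[1-f_{\lambda'}(x,k')\right]=0 .
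\end{equation}
The functions $r^{(0)}_{\lambda'\lambda}$ are positive almost everywhere, by analyticity and (C2). Countably many choices of $\delta,h_1,h_2$ cover all energy differences in $(0,E_1)$. Hence, almost everywhere,
\begin{equation}
f_\lambda(x,k)\left[1-f_{\lambda'}(x,k')\right]=0\qquad\text{if }0<\ve_\lambda(k)-\ve_{\lambda'}(k')<E_1 .
\label{eq:dark}
\end{equation}

\emph{(ii) The limit is locally a Fermi sea.} Fix a typical $x$. Let $S_1$ and $S_0$ be the supports of the quasienergy distributions of $f$ and $1-f$. Together they cover both bands. By Eq.~\eqref{eq:dark}, there are no $E\in S_1$ and $E'\in S_0$ with $0<E-E'<E_1$. Since $E_1>\Delta_<$, any two band energies are joined by a descending chain of band energies with steps smaller than $E_1$. If such a chain starts in $S_1$, then by induction all its later members lie in $S_1\setminus S_0$. Thus $\sup S_0$ and $\inf S_0$ both lie at or above $\sup S_1$. The level sets of the bands have measure zero, so $f_\lambda(x,k)=\mathbf 1[\ve_\lambda(k)<E_\mathrm{F}(x)]$ for some local Fermi level $E_\mathrm{F}(x)$.

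\emph{(iii) The Fermi sea is uniform.} For a test function $\chi$, put $\mathbf y(E)=\int\dd x\,\nabla\chi(x)\,\mathbf 1[E<E_\mathrm{F}(x)]$. This function is right continuous and has at most countably many jumps. The transport equation says that $\nabla_k\ve_\lambda(k)\cdot\mathbf y(\ve_\lambda(k))=0$ for almost all $k$.

Suppose that $\mathbf y\ne0$ at an energy inside band $\lambda$, and hence on an interval. Almost every $E$ in this interval is a regular value of $\ve_\lambda$ and a continuity point of $\mathbf y$. For such $E$ the equation holds on the entire level curve, which therefore consists of full straight lines parallel to $\mathbf y(E)$. Lines at different levels cannot cross, so they share one direction. The derivative of $\ve_\lambda$ in this direction vanishes on a set of positive measure, and thus identically. This contradicts (C1).

Hence $\mathbf y=0$ inside both bands, for every $\chi$. As $\Omega$ is connected, $f_\pm$ do not depend on $x$. Half filling gives $\int\dd k\,(f_++f_-)=1$, and therefore $f_-=1$ and $f_+=0$.

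\emph{(iv) Contradiction.} Choose smooth functions $h_\pm$ that equal $|E-\mu|$ near band $\pm$ and vanish near the other band. By Eq.~\eqref{eq:edge}, $\cE=\tr P_Lh_+(U_L)+\tr(1-P_L)h_-(U_L)+O(L)$. Equations~\eqref{eq:local} and \eqref{eq:wigner} now give $\cE/L^2\to0$, contrary to assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

Since $\cE\le3\omega L^2$, Lemma~\ref{lem:coercive} implies $I_\delta\ge\delta(\cE-\eta'L^2)/3\omega$ for every half-filled configuration. Apply Lemma~\ref{lem:free} with $B=wM^{(0)}$ on the pairs in $I_\delta$. The sum over reversed jumps is at most $3L^2$, and $\av\cE\ge\cF$. With $c=\delta^2/6\omega$ we obtain
\begin{equation}
\dot\cF\le-cw\left[\cF-\eta'L^2-\frac{9\omega}{\delta}\e^{-\delta/2T}L^2\right]+(\omega+T)R_\mathrm{U}.
\end{equation}
We integrate this inequality and use that the entropy is at most $3L^2\ln2$:
\begin{equation}
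\frac{\av\cE(t)}{L^2}\le3\omega\,\e^{-cwt}+\eta'+\frac{9\omega}{\delta}\e^{-\delta/2T}+3T\ln2+\frac{(\omega+T)R_\mathrm{U}}{cwL^2}.
\end{equation}
Only $O(L)$ modes lie within $\Delta_</4$ of $\mu$, so the number of defects is at most $4\cE/\Delta_<+O(L)$. Choose first $\eta'$ and then $T_0$ small, enlarge $L_0$, and insert Eq.~\eqref{eq:RU}. This gives Eq.~\eqref{eq:open}. \qed

\section{Band structure of the modulated hexagonal lattice}
\label{app:hex}

We prove Proposition~\ref{prop:hex}. With unit bond vectors $a_n$, the Bloch Hamiltonian is
\begin{equation}
H(k,t)=-\sum_nJ_n(t)\left[\cos(k\cdot a_n)\,\sigma_x-\sin(k\cdot a_n)\,\sigma_y\right].
\end{equation}
It differs from the periodic gauge by sublattice phases, which do not affect $r^{(K)}$. Since $H$ is traceless, $\cos[\ve_\pm(k)\cT]=\frac12\tr U(k)$. At fixed $A$, and with time in units of $\cT$, the Hamiltonian is proportional to $\theta$. The evolution is therefore entire in $\theta$. We use repeatedly that a nonzero entire function has countably many zeros.

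\emph{Condition (C1).} The Dyson series gives $\frac12\tr U=1-\frac12\theta^2|\sum_n\e^{ik\cdot a_n}|^2+O(\theta^3)$. The Fourier coefficients of $\tr U$ at $a_1-a_2$ and $a_1-a_3$ are thus nonzero for all but countably many $\theta$. These two vectors generate the Bravais lattice. Every period of $\tr U$, and hence of $\ve_\pm$, is then a reciprocal lattice vector.

\emph{Condition (C2).} At $k=0$ the Floquet states are $\ket{\psi_\pm(t)}=\e^{\pm i\Theta(t)}\ket\pm$, where $\sigma_x\ket\pm=\pm\ket\pm$ and
\begin{equation}
\Theta(t)=\int_0^t\sum_nJ_n(t')\,\dd t'=3\theta t/\cT+\tilde\Theta(t).
\end{equation}
The function $\tilde\Theta$ has period $\cT/3$. Let $\psi_k$ be the Floquet state that continues $\psi_+$ to small $k$. The transition amplitudes from $\psi_k$ to $\psi_-$ on the two sublattices are
\begin{equation}
v_s=\overline{\e^{-i\Omega_mt}\,\psi_-(s,t)^*\,\psi_k(s,t)},\qquad\Omega_m=6\theta/\cT+m\omega+O(k^2).
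\end{equation}
The integers $m$ correspond one-to-one to the indices $K$, and $\Omega_m\ne0$ because both gaps are open. At $k=0$,
\begin{equation}
v_A+v_B=0,\qquad v_A-v_B=x_m:=\overline{\e^{2i\tilde\Theta(t)-im\omega t}} .
\label{eq:xm}
\end{equation}
For small $k$, the Schr\"odinger equation gives $\partial_t\langle\psi_-|\psi_k\rangle=-\e^{2i\Theta}\sum_nJ_n\,k\cdot a_n+O(k^2)$. Integration by parts then yields
\begin{equation}
v_A+v_B=\frac{i\omega}{\Omega_m}\,k\cdot\mathbf y_m+O(k^2),\qquad
\mathbf y_m=\frac1\omega\sum_na_n\,\overline{J_n(t)\,\e^{2i\tilde\Theta(t)-im\omega t}} .
\end{equation}
The corresponding function $r^{(K)}$ is therefore not identically zero if $x_m\ne0$ or $\mathbf y_m\ne0$.

Both quantities are entire in $\theta$. For $m\ne0$, the $m$th Fourier coefficient of $J_n$ is $\frac12JI_m(A)\e^{im\varphi_n}$, with $I_m(A)>0$. Using $J/\omega\propto\theta$, we find $x_0=1+O(\theta)$ and
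\begin{align}
x_m&=\frac{3JI_m(A)}{m\omega}+O(\theta^2)&&\text{for }m\ne0\text{ divisible by }3,\\
\mathbf y_m&=\frac{JI_m(A)}{2\omega}\sum_n\e^{im\varphi_n}a_n+O(\theta^2)&&\text{for }m\text{ not divisible by }3 .
\end{align}
The last sum is nonzero, since the $a_n$ enclose angles of $2\pi/3$. Outside a countable set of $\theta$, no interband function $r^{(K)}$ thus vanishes identically. This proves part (a).

Equation~\eqref{eq:xm} also gives the selection rule of Sec.~\ref{sec:drive}. Because $\tilde\Theta$ has period $\cT/3$, $x_m$ vanishes unless $3$ divides $m$. For $\theta<\pi/2$, the transition at $k=0$ across the gap at $\omega/2$ has $m=-1$.

\emph{Gaps at strong driving.} For $A\to\infty$ at fixed $\theta$, the weight of each $J_n$ concentrates at its maximum. Restrict each $J_n$ to the third of the period centered there, and rescale it to area $\theta$. The change of $H$ tends to zero in time-integrated norm, uniformly in $k$, and so does the change of $U$. Up to a shift and reparametrization of time, the modified drive is the three-step protocol. Where the limiting gaps are open, the two drives therefore have the same topological invariants for large $A$.

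The one-cycle operator of the three-step protocol is a product of the factors $\cos\theta+i\sin\theta\,[\cos(k\cdot a_n)\sigma_x-\sin(k\cdot a_n)\sigma_y]$. A product of an odd number of in-plane Pauli matrices is traceless, so
\begin{equation}
\tfrac12\tr U(k)=\cos^3\theta-\cos\theta\sin^2\theta\sum_{n<n'}\cos[k\cdot(a_n-a_{n'})].
\end{equation}
The sum ranges from $-3/2$ at the zone corners to $3$ at $k=0$. For $0<\theta<\pi/2$, the half trace thus ranges from $\cos3\theta$ to $\frac12\cos\theta\,(3-\cos^2\theta)$, which gives Eq.~\eqref{eq:gaps}. Finally, $\Delta_\pi-\Delta_0$ has the sign of the sum of these two extreme values, $\frac12\cos\theta\,(7\cos^2\theta-3)$. This proves part (b). \qed

\end{document}
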